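\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rank}{{\rm rank}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\orth}{{\rm orth}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
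\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{On the Global Convergence of Iterative Interference Alignment in a MIMO Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ multi-antenna users who share a constant complex channel and use no channel extension. Feasibility theory asks whether a tuple of degrees of freedom (DoF) can be achieved by linear interference alignment. The beamformers themselves are usually computed by descending on the interference leakage, a nonconvex function whose minimization is NP-hard in the worst case. We prove that, for every feasible tuple and almost every channel, the leakage has no spurious local minimum: each stationary point either aligns the interference perfectly or has a direction of strictly negative curvature. The numbers of users, antennas and streams, and the interference topology, are arbitrary. We deduce that the distributed alternating algorithm of Gomadam, Cadambe and Jafar drives the leakage to zero with probability one, in either of two implementations. In the first, the start is random, the eigenvectors are computed by any fixed number of warm-started inverse iterations, and the convergence is geometric. In the second, the start is arbitrary, the eigenvectors are exact, and the transmitters add a vanishing dither. Thus every feasible DoF tuple can be reached by local updates based on local channel knowledge.
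\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a wireless network in which $K$ transmitters talk to $K$ receivers over the same band at the same time. At high signal to noise ratio (SNR), the throughput of such a network is governed by its degrees of freedom (DoF), the number of data streams that can be delivered free of interference. Interference alignment increases this number by steering the unwanted signals at each receiver into a common subspace. Cadambe and Jafar \cite{CJ} showed that, with very long channel extensions, it gives each user half of the DoF the user would have alone. When only the antennas of a constant channel are available, alignment amounts to solving a system of bilinear equations in the transmit and receive beamformers. Two questions then arise. When does this system have a solution, and how can the network find one?

The first question has a well-developed theory. Yetis \textit{et al.} \cite{Yetis} proposed to compare the numbers of equations and unknowns, and called a system \emph{proper} if no subsystem is overdetermined. Razaviyayn, Lyubeznik and Luo \cite{RLL} proved that properness is necessary for generic channels. They also proved it sufficient when all users send $d$ streams and $d$ divides the antenna numbers. Bresler, Cartwright and Tse \cite{BCT} obtained the necessary condition independently and settled the symmetric square case. The symmetric three-user case is solved in \cite{BCT,WGJ}. For an arbitrary network, feasibility is equivalent to the surjectivity of a certain random linear map \cite{GBS,RLW1}.

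The second question is much less well understood. The existence proof of \cite{RLL} rests on Chevalley's theorem and does not produce beamformers. For a given channel, even deciding whether they exist is NP-hard \cite{RSL}. Hence, when a numerical method stops short of alignment, one cannot tell whether the method or the target is at fault. This ambiguity limits the numerical feasibility tests of \cite{Yetis}, and the experiments of \cite{RLL} end on a question of the same kind.

The standard method is due to Gomadam, Cadambe and Jafar \cite{GCJ}; see also Peters and Heath \cite{PH}. Each receiver listens in the directions where it sees the least interference. The network is then reversed, and the transmitters do the same. A node needs only its own interference covariance matrix, which it can measure over a reciprocal channel. Each step reduces the total interference power that passes the receive filters, called the \emph{leakage}, so the leakage converges. However, the leakage is nonconvex, and \cite{GCJ} left open whether its limit is zero when alignment is feasible. The closest result known to us is by Ruan, Lau and Win \cite{RLW2}. They normalized each beamformer to contain an identity block, and argued that the resulting polynomial problem has no gap between local and global optima when alignment is feasible. Their objective differs from the leakage and is defined on a noncompact set. Moreover, a statement about local minima does not prevent an algorithm from converging to a saddle point or escaping to infinity.

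In this paper, we show that infeasibility is the only obstacle to leakage minimization. For any feasible DoF tuple and generic channels, every stationary point with positive leakage has a direction of strictly negative curvature (Theorem~\ref{thm:landscape}). No symmetry, divisibility or surplus of antennas is assumed, so the result holds up to and on the feasibility boundary. We then prove that the alternating algorithm reaches zero leakage with probability one, both with warm-started inverse iterations (Theorem~\ref{thm:inverse}) and with exact eigenvectors and a vanishing dither (Theorem~\ref{thm:exact}). The last section shows by example that genericity, complex beamformers and some randomization are all needed.

Two of our tools are borrowed. Averaging the Hessian over a complex line goes back to Bott's proof of the Lefschetz hyperplane theorem \cite{Bott}. The passage from negative curvature to the avoidance of saddle points follows \cite{Lee} in Theorem~\ref{thm:inverse}, and is in the spirit of \cite{Pemantle,Ge} in Theorem~\ref{thm:exact}. Bott's argument needs a strictly positive curvature term, and ours degenerates when the residual interference has low rank. The main new step is a dimension count which shows that, for generic channels, this degeneracy can block descent only in an infeasible network.

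\section{System Model}
\label{sec:model}

Transmitter $j$ has $M_j$ antennas, receiver $k$ has $N_k$ antennas, and $\bH_{kj}\in\mathbb{C}^{N_k\times M_j}$ is the channel between them. User $k$ sends $d_k$ streams, where $1\le d_k\le\min\{M_k,N_k\}$. The interfering links form an arbitrary set
\[
\cJ\subseteq\{(k,j)\mid 1\le k\ne j\le K\},
\]
with equality for a fully connected network. Using beamformers $\bV_k\in\mathbb{C}^{M_k\times d_k}$ and $\bU_k\in\mathbb{C}^{N_k\times d_k}$, receiver $k$ obtains
\[
\hat{\mathbf{s}}_k=\bU_k^H\bH_{kk}\bV_k\mathbf{s}_k+\sum_{j:(k,j)\in\cJ}\bU_k^H\bH_{kj}\bV_j\mathbf{s}_j+\bU_k^H\mathbf{n}_k,
\]
where $\mathbf{s}_k$ is the data vector and $\mathbf{n}_k$ is white Gaussian noise of unit variance. Linear interference alignment requires
\begin{align}
&\bU_k^H\bH_{kj}\bV_j=\bzero,\quad \forall\,(k,j)\in\cJ,\label{IA1}\\
&\rank(\bU_k^H\bH_{kk}\bV_k)=d_k,\quad\forall\,k.\label{IA2}
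\end{align}
Only the column spaces of the beamformers matter, so we take their columns to be orthonormal. A design $x=(\bU,\bV)$ is then a point of a compact manifold $\cX$, a product of complex Grassmannians.

Let $\cH$ be the vector space of cross channels $\bH=(\bH_{kj})_{(k,j)\in\cJ}$. A statement holds for \emph{generic} $\bH$ if it fails only on a set of Lebesgue measure zero. We call $(d_1,\ldots,d_K)$ \emph{feasible} if \eqref{IA1} has a solution in $\cX$ for a set of channels of positive measure. This includes every tuple that is achievable for generic channels in the sense of \cite{RLL}. Beamformers that are computed from the cross channels alone satisfy \eqref{IA2} for generic direct channels, so we concentrate on \eqref{IA1}.

The leakage is the smooth function
\begin{equation}\label{eq:leak}
f(x)=\sum_{(k,j)\in\cJ}\|\bU_k^H\bH_{kj}\bV_j\|^2=\sum_k\tr(\bU_k^H\bQ_k\bU_k)=\sum_j\tr(\bV_j^H\bar\bQ_j\bV_j)
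\end{equation}
on $\cX$. Here and below $\|\cdot\|$ is the Frobenius norm, and
\[
\bQ_k=\sum_{j:(k,j)\in\cJ}\bH_{kj}\bV_j\bV_j^H\bH_{kj}^H,\qquad
\bar\bQ_j=\sum_{k:(k,j)\in\cJ}\bH_{kj}^H\bU_k\bU_k^H\bH_{kj}
\]
are the interference covariance matrices of the forward and the reverse network. The zeros of $f$ are the solutions of \eqref{IA1}. One round of the algorithm of \cite{GCJ} replaces each $\bU_k$ by eigenvectors of the $d_k$ smallest eigenvalues of $\bQ_k$, and then does the same for each $\bV_j$ and $\bar\bQ_j$. By \eqref{eq:leak}, the two half-rounds minimize $f$ over $\bU$ and over $\bV$.

\section{Reaching the Feasible DoF via Leakage Minimization}
\label{sec:main}

We first determine where a descent method can stop. A point of $\cX$ is \emph{stationary} if the gradient $\nabla f$ vanishes there. Let $\cV$ be the set of values that $f$ takes at its stationary points.

\begin{thm}\label{thm:landscape}
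Let $(d_1,\ldots,d_K)$ be feasible. Then the following hold for generic $\bH$.
\begin{enumerate}
\item[(a)] At every stationary point with $f>0$, the Hessian of $f$ has a negative eigenvalue.
\item[(b)] The set $\cV$ is finite, and there is a constant $c_0=c_0(\bH)>0$ such that
\begin{equation}\label{eq:PL}
\|\nabla f(x)\|^2\ge c_0\,\dist(f(x),\cV),\quad\forall\,x\in\cX.
\end{equation}
\end{enumerate}
\end{thm}

For an infeasible tuple, $f$ has no zero for generic $\bH$. Together with part (a), this gives the following dichotomy.

\begin{corollary}\label{co1}
Fix any tuple $(d_1,\ldots,d_K)$ and a generic $\bH$. Let $x$ be any stationary point with positive semidefinite Hessian, for instance any local minimizer of the leakage. Then $f(x)=0$ if the tuple is feasible, and $f(x)>0$ if it is not.
\end{corollary}

In other words, a single local minimum on a single random channel either solves the alignment equations or shows that they have no solution. We collect the necessary geometry in Section~\ref{sec:prelim}, prove Theorem~\ref{thm:landscape} in Section~\ref{sec:proof}, and turn to the algorithm in Section~\ref{sec:alg}.

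\subsection{Geometric Preliminaries}\label{sec:prelim}

All dimensions below are real dimensions. Spaces of tuples of complex matrices carry the inner product $\langle\bA,\bA'\rangle=\sum_i{\rm Re}\,\tr(\bA_i^H\bA_i')$, and $*$ denotes the adjoint of a linear map.

Fix $x\in\cX$, and complete the beamformers to unitary matrices $[\bU_k\ \bU_k^\perp]$ and $[\bV_j\ \bV_j^\perp]$. In these bases, the channel of the link $(k,j)\in\cJ$ has the block form
\begin{equation}\label{eq:blocks}
[\bU_k\ \bU_k^\perp]^H\,\bH_{kj}\,[\bV_j\ \bV_j^\perp]=\begin{bmatrix}\bZ_{kj}&\bB_{kj}\\ \bC_{kj}&\bD_{kj}\end{bmatrix},\qquad \bZ_{kj}\in\mathbb{C}^{d_k\times d_j}.
\end{equation}
We write $\bZ,\bB,\bC,\bD$ for the four tuples of blocks, and $\cE$ for the space of all tuples $\bZ$. Thus $\bZ$ is the residual interference, and $f(x)=\|\bZ\|^2$.

The tangent space of $\cX$ at $x$ is the space $\Xi$ of tuples $\xi=(\bX_j,\bY_k)$ with $\bX_j\in\mathbb{C}^{(M_j-d_j)\times d_j}$ and $\bY_k\in\mathbb{C}^{d_k\times(N_k-d_k)}$. Let $x(\xi)$ be the point obtained by rotating the bases so that \eqref{eq:blocks} becomes
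\begin{equation}\label{eq:rotate}
\exp\!\begin{bmatrix}\bzero&\bY_k\\-\bY_k^H&\bzero\end{bmatrix}\;
\begin{bmatrix}\bZ_{kj}&\bB_{kj}\\ \bC_{kj}&\bD_{kj}\end{bmatrix}\;
\exp\!\begin{bmatrix}\bzero&-\bX_j^H\\ \bX_j&\bzero\end{bmatrix}.
\end{equation}
These are the normal coordinates of the standard metric on $\cX$. The first order term of \eqref{eq:rotate} is the real-linear map $L:\Xi\to\cH$ given by
\begin{equation}\label{eq:L}
(L\xi)_{kj}=\begin{bmatrix}\bB_{kj}\bX_j+\bY_k\bC_{kj}&\ \bY_k\bD_{kj}-\bZ_{kj}\bX_j^H\\ \bD_{kj}\bX_j-\bY_k^H\bZ_{kj}&\ -\bY_k^H\bB_{kj}-\bC_{kj}\bX_j^H\end{bmatrix}.
\end{equation}
Its upper left block is the Jacobian $J=J_{\bB,\bC}:\Xi\to\cE$ of the alignment equations. This map is complex-linear, and
\begin{equation}\label{eq:J}
(J\xi)_{kj}=\bB_{kj}\bX_j+\bY_k\bC_{kj},\qquad
J^*\bZ=\Big(\sum_k\bB_{kj}^H\bZ_{kj},\ \sum_j\bZ_{kj}\bC_{kj}^H\Big),
\end{equation}
where the sums run over links in $\cJ$. The second order term in the upper left block of \eqref{eq:rotate} is
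\[
\bY_k\bD_{kj}\bX_j-\tfrac12\bY_k\bY_k^H\bZ_{kj}-\tfrac12\bZ_{kj}\bX_j^H\bX_j .
\]
Therefore, uniformly in $x$,
\begin{equation}\label{eq:taylor}
f(x(\xi))=f(x)+2\langle J^*\bZ,\xi\rangle+q_x(\xi)+O(\|\xi\|^3),
\end{equation}
where
\begin{align*}
q_x(\xi)&=\|J\xi\|^2-R(\xi)+2\sum_{(k,j)\in\cJ}\langle\bZ_{kj},\bY_k\bD_{kj}\bX_j\rangle,\\
R(\xi)&=\sum_{(k,j)\in\cJ}\big(\|\bY_k^H\bZ_{kj}\|^2+\|\bZ_{kj}\bX_j^H\|^2\big).
\end{align*}
In particular, $x$ is stationary if and only if $J^*\bZ=\bzero$. When $\xi$ is multiplied by the imaginary unit ${\rm i}$, the last sum in $q_x$ changes sign and the other two terms do not change. Hence
\begin{equation}\label{eq:average}
q_x(\xi)+q_x({\rm i}\xi)=2\|J\xi\|^2-2R(\xi).
\end{equation}
So a direction of negative curvature exists as soon as $R$ is positive somewhere on $\ker J$.

\medskip\noindent
\textbf{Example 1.} Let a single-beam transmitter with two antennas interfere with a single-antenna receiver, and point the beam straight at that receiver. Then $J=0$, the point is stationary, and $q_x(\xi)=-|\bZ|^2|\bX|^2$. The term $R$ expresses that a beam of unit norm loses amplitude in its old direction when it turns.
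\medskip

The directions in which $R$ vanishes form the subspace
\begin{equation}\label{eq:N}
\cN(\bZ)=\{\xi\in\Xi\mid \bY_k^H\bZ_{kj}=\bzero,\ \bZ_{kj}\bX_j^H=\bzero,\ \forall\,(k,j)\in\cJ\}.
\end{equation}
This subspace has a second meaning. By \eqref{eq:J}, we have $\langle\bZ,J_{\bB',\bC'}\xi\rangle=0$ for all $(\bB',\bC')$ if and only if $\xi\in\cN(\bZ)$. Since $(\bB',\bC')\mapsto J^*_{\bB',\bC'}\bZ$ is real-linear, it follows that
\begin{equation}\label{eq:range}
\{J_{\bB',\bC'}^*\bZ\mid \bB',\bC'\ \mbox{arbitrary}\}=\cN(\bZ)^\perp .
\end{equation}

We use two standard facts about smooth manifolds \cite{LeeBook}. The first is Sard's theorem: almost every point in the target of a smooth map is a \emph{regular value}, meaning that the derivative is onto at each of its preimages. The preimage of a regular value is a submanifold, and its tangent space is the kernel of the derivative.

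The second fact concerns a smooth family of linear maps $A(z)$ of constant rank, indexed by the points of a manifold $\Sigma$. The set $\{(z,w)\mid A(z)w=0\}$ is then a vector bundle over $\Sigma$, of dimension $\dim\Sigma+\dim\ker A(z)$. In particular, each tangent vector of $\Sigma$ lifts to a tangent vector of the bundle. The tangent space of the bundle consists of all solutions of the linearized equation, because it is contained in that solution space and the latter has dimension at most $\dim\Sigma+\dim\ker A(z)$.

Feasibility enters the argument only through the following known lemma \cite{BCT,GBS,RLW1}. We include its short proof.

\begin{lemma}\label{lem:onto}
If $(d_1,\ldots,d_K)$ is feasible, then $J_{\bB,\bC}$ is onto for a dense set of pairs $(\bB,\bC)$.
\end{lemma}
\begin{IEEEproof}
The pairs $(x,\bH)$ with $\bZ=\bzero$ form a vector bundle over $\cX$. Its projection to $\cH$ has an image of positive measure, so by Sard's theorem the derivative of the projection is onto at some point. A tangent vector $(\xi,\dot\bH)$ at that point satisfies $J\xi+\dot\bZ=\bzero$, where $\dot\bZ$ consists of the upper left blocks of $\dot\bH$. Since $\dot\bH$ is arbitrary, $J$ is onto there. Hence some minor of $J_{\bB,\bC}$ that uses all rows is a nonzero polynomial in $(\bB,\bC)$, and it is nonzero on a dense set.
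\end{IEEEproof}

\medskip\noindent
\textbf{Example 2.} For $K=2$, $M_k=N_k=3$ and $d_k=2$, each link has four equations and four unknowns of its own. The Jacobian is never onto, since $(\bX_j,\bY_k)=(-\bC_{kj},\bB_{kj})$ lies in its kernel. This is the proper but infeasible system of \cite{Yetis,RLL}. Its minimum leakage is positive, so feasibility cannot be weakened to properness in Theorem~\ref{thm:landscape}.
\medskip

Finally, we sort the residuals by rank. For $\bZ\in\cE$, let $r_k$ be the rank of the $k$-th block row, obtained by placing the blocks $\bZ_{kj}$ side by side. Let $s_j$ be the rank of the $j$-th block column, obtained by stacking them. A \emph{stratum} is a nonempty set $\Sigma\subseteq\cE$ consisting of all $\bZ$ with prescribed values of the $r_k$ and $s_j$. There are finitely many strata, and $\{\bzero\}$ is one of them.

\begin{lemma}\label{lem:strata}
Each stratum is a smooth submanifold of $\cE$ on which $\dim\cN(\bZ)$ is constant.
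\end{lemma}
\begin{IEEEproof}
By \eqref{eq:N},
\[
\dim\cN(\bZ)=2\sum_j(M_j-d_j)(d_j-s_j)+2\sum_k(N_k-d_k)(d_k-r_k).
\]
Now fix a point of $\Sigma$. After reordering, the first $r_k$ rows of each block row are independent, and so are the first $s_j$ columns of each block column. The nearby points of $\Sigma$ have the form
\[
\bZ_{kj}=\begin{bmatrix}\bI\\ \boldsymbol\alpha_k\end{bmatrix}\bW_{kj}\begin{bmatrix}\bI&\boldsymbol\beta_j\end{bmatrix},\qquad \bW_{kj}\in\mathbb{C}^{r_k\times s_j},
\]
where the block rows of $\bW$ have full row rank and its block columns have full column rank. This is an open condition on $\bW$, and every tuple of this form lies in $\Sigma$. The parametrization has a smooth left inverse on an open subset of $\cE$. Indeed, $\bW_{kj}$ is a corner of $\bZ_{kj}$, and $\boldsymbol\alpha_k$ and $\boldsymbol\beta_j$ are recovered from the adjacent blocks by the pseudoinverses of the block rows and block columns of $\bW$. The parametrization is therefore an embedding.
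\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:landscape}}\label{sec:proof}

A stationary point with $f>0$ provides a nonzero element $\bZ$ of $\ker J^*$. We will show that, if there is no negative curvature and $\bH$ is generic, this element survives every small change of $(\bB,\bC)$. That contradicts Lemma~\ref{lem:onto}.

\begin{IEEEproof}
\emph{Step 1: the stationary configurations of a given rank.} Fix a stratum $\Sigma$ and let
\[
\cC=\{(\bZ,\bB,\bC,\bD)\in\cH\mid \bZ\in\Sigma,\ J_{\bB,\bC}^*\bZ=\bzero\}.
\]
For fixed $\bZ$, the defining equation is real-linear in $(\bB,\bC,\bD)$. By \eqref{eq:range} its rank is $\dim\Xi-\dim\cN(\bZ)$, which is constant on $\Sigma$ by Lemma~\ref{lem:strata}. So $\cC$ is a vector bundle over $\Sigma$. Fix a point of $\cC$, and abbreviate $\cN=\cN(\bZ)$ and $J=J_{\bB,\bC}$. Then
\begin{equation}\label{eq:dimC}
\dim\cC=\dim\Sigma+(\dim\cH-\dim\cE)-(\dim\Xi-\dim\cN),
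\end{equation}
and the tangent space of $\cC$ at this point is
\begin{equation}\label{eq:TC}
T\cC=\{(\dot\bZ,\dot\bB,\dot\bC,\dot\bD)\mid \dot\bZ\in T\Sigma,\ \ J^*\dot\bZ+J^*_{\dot\bB,\dot\bC}\bZ=\bzero\},
\end{equation}
where $T\Sigma$ is the tangent space of $\Sigma$ at $\bZ$. Define
\[
\cT=\{\dot\bZ\in\cE\mid J^*\dot\bZ\in\cN^\perp\}=(J\cN)^\perp .
\]
Every element of $T\Sigma$ lifts to $T\cC$, so \eqref{eq:TC} and \eqref{eq:range} give $T\Sigma\subseteq\cT$. Consequently,
\begin{equation}\label{eq:upper}
\dim\Sigma\le\dim\cT=\dim\cE-\dim\cN+\dim(\cN\cap\ker J).
\end{equation}

\emph{Step 2: equality holds in \eqref{eq:upper} for generic channels.} Let $\mathcal{S}\subseteq\cX\times\cH$ be the set of pairs $(x,\bH)$ whose block form \eqref{eq:blocks} lies in $\cC$. This condition says that $x$ is stationary and its residual has the prescribed ranks, so it does not depend on the choice of bases. By \eqref{eq:rotate}, the set $\mathcal{S}$ is locally the product of an open subset of $\Xi$ with $\cC$. It is thus a submanifold. If $\dot\bH$ is written in the bases at $x$, the tangent space of $\mathcal{S}$ at $(x,\bH)$ is
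\[
\{(\xi,\dot\bH)\mid \dot\bH+L\xi\in T\cC\}.
\]
By Sard's theorem, a generic $\bH$ is a regular value of the projection $\mathcal{S}\to\cH$ for all of the finitely many strata. We fix such an $\bH$ for the rest of the proof.

Let $x$ be any stationary point, and let $\Sigma$ be the stratum of its residual. Regularity means that $T\cC+L\Xi=\cH$. The stationary points with residual in $\Sigma$ form a submanifold $\mathcal{M}$ of $\cX$, whose tangent space at $x$ is
\[
\cF=\{\xi\in\Xi\mid L\xi\in T\cC\}.
\]
By regularity, \eqref{eq:dimC} and \eqref{eq:upper},
\begin{align}
\dim\cF&=\dim\Xi+\dim\cC-\dim\cH\nonumber\\
&=\dim\Sigma-\dim\cE+\dim\cN\ \le\ \dim(\cN\cap\ker J).\label{eq:dimF}
\end{align}
On the other hand, let $\xi\in\cN\cap\ker J$. By \eqref{eq:L} and \eqref{eq:N}, the blocks of $L\xi$ satisfy $\dot\bZ=\bzero$, $\dot\bB_{kj}=\bY_k\bD_{kj}$ and $\dot\bC_{kj}=\bD_{kj}\bX_j$. Hence
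\[
J^*_{\dot\bB,\dot\bC}\bZ=\Big(\sum_k\bD_{kj}^H\bY_k^H\bZ_{kj},\ \sum_j\bZ_{kj}\bX_j^H\bD_{kj}^H\Big)=\bzero ,
\]
and $L\xi\in T\cC$ by \eqref{eq:TC}. This shows that $\cN\cap\ker J\subseteq\cF$. So equality holds in \eqref{eq:dimF}, and therefore in \eqref{eq:upper}. We conclude that
\begin{equation}\label{eq:key}
T\Sigma=\cT
\end{equation}
at every stationary point.

\emph{Step 3: proof of part (a).} Suppose that $x$ is stationary, that $\bZ\ne\bzero$, and that $q_x$ is positive semidefinite. By \eqref{eq:average}, $R$ vanishes on $\ker J$. Thus $\ker J\subseteq\cN$, or equivalently,
\begin{equation}\label{eq:incl}
\cN^\perp\subseteq{\rm range}\,J^* .
\end{equation}
Take an arbitrary pair $(\dot\bB,\dot\bC)$. By \eqref{eq:range}, $J^*_{\dot\bB,\dot\bC}\bZ$ lies in $\cN^\perp$. By \eqref{eq:incl}, there is a $\dot\bZ\in\cE$ with
\[
J^*\dot\bZ=-J^*_{\dot\bB,\dot\bC}\bZ .
\]
This $\dot\bZ$ belongs to $\cT$, and hence to $T\Sigma$ by \eqref{eq:key}. According to \eqref{eq:TC}, the vector $(\dot\bZ,\dot\bB,\dot\bC,\bzero)$ is tangent to $\cC$.

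We have shown that the projection of $\cC$ to the space of pairs $(\bB,\bC)$ has a surjective derivative at our point. Its image therefore contains a nonempty open set. For each $(\bB',\bC')$ in this set there is a $\bZ'\in\Sigma$ with $J^*_{\bB',\bC'}\bZ'=\bzero$. Since $\bZ'$ has the same ranks as $\bZ$, it is nonzero, and so $J_{\bB',\bC'}$ is not onto. This contradicts Lemma~\ref{lem:onto} and proves (a).

\emph{Step 4: proof of part (b).} Let $x$ be any stationary point. In the rotated bases, the gradient at $x(\xi)$ is $2J^*\bZ$ evaluated on the blocks of \eqref{eq:rotate}. Differentiating at $\xi=0$, we see that the Hessian maps $\xi$ to
\[
2\big(J^*\dot\bZ+J^*_{\dot\bB,\dot\bC}\bZ\big),\qquad\mbox{where }(\dot\bZ,\dot\bB,\dot\bC,\dot\bD)=L\xi .
\]
If this vanishes, then $\dot\bZ\in\cT=T\Sigma$ by \eqref{eq:range} and \eqref{eq:key}, and so $\xi\in\cF$ by \eqref{eq:TC}. The converse is immediate from \eqref{eq:TC}. Thus the kernel of the Hessian is exactly the tangent space of the manifold $\mathcal{M}$ of stationary points.

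Choose local coordinates $(y,w)$ centered at $x$ in which $\mathcal{M}=\{w=0\}$. The gradient vanishes on $\{w=0\}$, and $\partial_w^2f(x)$ is invertible. Near $x$ we then have $\|\nabla f\|\ge a\|w\|$ and $|f-f(x)|\le a'\|w\|^2$ with positive constants $a,a'$. So $x$ has a neighborhood in which every stationary point has the value $f(x)$ and $\|\nabla f\|^2\ge(a^2/a')|f-f(x)|$. Finitely many such neighborhoods cover the compact set of stationary points, so $\cV$ is finite. Outside their union, $\|\nabla f\|$ is bounded away from zero and $\dist(f,\cV)$ is bounded. This proves \eqref{eq:PL}.
\end{IEEEproof}

\subsection{The Algorithmic Direction}\label{sec:alg}

We now show that the alternating algorithm finds a zero of $f$. Saddle points can be fixed points of the algorithm (see Section~\ref{sec:examples}), so some randomness is needed. It can be placed either in the starting point or in the iterations. Throughout this subsection, the channel is fixed and satisfies the conclusions of Theorem~\ref{thm:landscape}, and constants may depend on it.

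In the first implementation, each node computes its eigenvectors by $m$ steps of inverse subspace iteration, started from its current beamformer. One round consists of
\begin{equation}\label{eq:inverse}
\bU_k\leftarrow\orth\big((\bI+\rho\bQ_k)^{-m}\bU_k\big)\ \ \forall\,k,\qquad\mbox{then}\qquad
\bV_j\leftarrow\orth\big((\bI+\rho\bar\bQ_j)^{-m}\bV_j\big)\ \ \forall\,j,
\end{equation}
where $\orth$ returns an orthonormal basis of the column space. This round is an invertible map of $\cX$, and we will see that negative curvature makes a fixed point unstable. We can then apply the following consequence of the center-stable manifold theorem \cite[Theorem~2]{Lee}. \emph{Let $T$ be a $C^1$ map from a manifold to itself whose derivative is everywhere nonsingular. Then the starting points whose orbits converge to a fixed point at which the derivative has spectral radius greater than one form a set of measure zero.}

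\begin{thm}\label{thm:inverse}
Let $(d_1,\ldots,d_K)$ be feasible and $\bH$ generic. Fix any $\rho>0$ and any integer $m\ge1$. For almost every starting point in $\cX$, the iterates $x_t$ of \eqref{eq:inverse} converge to a solution of \eqref{IA1}, and $f(x_t)=O(\theta^t)$ for some $\theta<1$.
\end{thm}
\begin{IEEEproof}
Let $T:\cX\to\cX$ denote one round. The first half-round leaves $\bV$, and hence every $\bQ_k$, unchanged. It has a smooth inverse, obtained by changing $-m$ to $m$. The same is true of the second half-round, so $T$ is a diffeomorphism.

We claim that there are constants $c_1,c_2>0$ such that, for all $x$,
\begin{equation}\label{eq:descent}
f(Tx)\le f(x)-c_1\|\nabla f(x)\|^2,\qquad \dist(x,Tx)\le c_2\|\nabla f(x)\|.
\end{equation}
Consider one receiver, with covariance matrix $\bQ$ and projector $\bP_0=\bU_k\bU_k^H$. The eigenvalues $\lambda_a$ of $\bQ$ lie in an interval $[0,\Lambda]$ that does not depend on $x$. By \eqref{eq:J}, this receiver's component of $\nabla f$ is $2\bU_k^H\bQ\bU_k^\perp$. Its norm is $\sqrt2\,\|[\bQ,\bP_0]\|$, where the bracket denotes the commutator. Let $\bA=-m\log(\bI+\rho\bQ)$, with eigenvalues $\mu_a=-m\log(1+\rho\lambda_a)$. For $0\le s\le1$, let $\bP_s$ be the projector onto the column space of $e^{s\bA}\bU_k$. Then $\bP_1$ is the updated projector, and
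\[
\dot\bP_s=(\bI-\bP_s)\bA\bP_s+\bP_s\bA(\bI-\bP_s).
\]
Working in an eigenbasis of $\bQ$, we obtain
\begin{align*}
\frac{d}{ds}\tr(\bQ\bP_s)&=\sum_{a,b}(\lambda_a-\lambda_b)(\mu_a-\mu_b)\,|(\bP_s)_{ab}|^2\le-\frac{m\rho}{1+\rho\Lambda}\,\|[\bQ,\bP_s]\|^2,\\
\|\dot\bP_s\|&=\|[\bA,\bP_s]\|\le m\rho\,\|[\bQ,\bP_s]\|.
\end{align*}
The second line gives $\|[\bQ,\dot\bP_s]\|\le2\Lambda m\rho\,\|[\bQ,\bP_s]\|$. By Gronwall's inequality, $\|[\bQ,\bP_s]\|$ stays within a factor $e^{2\Lambda m\rho}$ of its initial value.

Now integrate over $s$ and sum over the receivers. If $g_1$ is the norm of the receive part of $\nabla f(x)$, the first half-round lowers $f$ by at least a constant times $g_1^2$, and moves the point by $O(g_1)$. The second half-round does the same with $g_2$, the norm of the transmit part of the gradient at the intermediate point. Since the gradient is Lipschitz, $g_2$ differs by $O(g_1)$ from the norm of the transmit part of $\nabla f(x)$. Hence $g_1+g_2$ and $\|\nabla f(x)\|$ are within constant factors of each other, and \eqref{eq:descent} follows.

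By \eqref{eq:descent} and \eqref{eq:PL}, the sequence $f(x_t)$ decreases to some $v\in\cV$, and for all large $t$,
\[
f(x_{t+1})-v\le(1-c_0c_1)\,(f(x_t)-v).
\]
Thus $f(x_t)-v$ decays geometrically. By \eqref{eq:descent}, so do $\|\nabla f(x_t)\|$ and $\dist(x_t,x_{t+1})$. Every orbit therefore converges to a stationary point, which is a fixed point of $T$.

It remains to show that a stationary point $x$ with $f(x)>0$ is unstable. Let $S$ be the derivative of $T$ at $x$. Expanding the first inequality of \eqref{eq:descent} to second order at $x$ gives
\[
q_x(S\xi)\le q_x(\xi)-c_1\|\nabla q_x(\xi)\|^2\le q_x(\xi)-c_3|q_x(\xi)|,\quad\forall\,\xi\in\Xi,
\]
with $c_3>0$. The last step holds for any quadratic form, as one sees by diagonalizing it. By Theorem~\ref{thm:landscape}(a), there is a $\xi$ with $q_x(\xi)<0$. Then $q_x(S^t\xi)\le(1+c_3)^tq_x(\xi)$, so $\|S^t\xi\|$ grows exponentially and $S$ has spectral radius greater than one. By \cite[Theorem~2]{Lee}, we have $v=0$ for almost every starting point.
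\end{IEEEproof}

With exact eigenvectors, a round need not be invertible, and it is discontinuous where eigenvalues coincide. We treat this case by an argument that follows only the value of the leakage. In round $t$, the receivers choose $\bU^t$ to minimize $f(\cdot,\bV^t)$, and the transmitters choose $\hat\bV^t$ to minimize $f(\bU^t,\cdot)$, as in \cite{GCJ}. Ties are broken by any measurable rule. Each transmitter then sets
\begin{equation}\label{eq:dither}
\bV_j^{t+1}=\orth\big(\hat\bV_j^t+\epsilon_t\,(\hat\bV_j^t)^\perp\bG_j^t\big),
\end{equation}
where the matrices $\bG_j^t\in\mathbb{C}^{(M_j-d_j)\times d_j}$ have independent standard complex Gaussian entries.

\begin{thm}\label{thm:exact}
Let $(d_1,\ldots,d_K)$ be feasible and $\bH$ generic. Let $\epsilon_t>0$ be nonincreasing, with $\sum_t\epsilon_t^2<\infty$ and $\epsilon_{t+1}/\epsilon_t\to1$. Then, from every starting point, the leakage $f_t=f(\bU^t,\bV^t)$ tends to zero with probability one. Moreover, $f_t=O(\epsilon_t^2\log t)$ with probability one.
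\end{thm}

For instance, one may take $\epsilon_t=\epsilon_0e^{-\sqrt t}$ with $\epsilon_0>0$ arbitrarily small.

\begin{IEEEproof}
Write $\gamma_t=\|\bG^t\|^2$. Let $\Pr_t$ denote probability conditioned on the history before $\bG^t$ is drawn. Let $2b>0$ bound the second derivative of $f$ along geodesics of unit speed. In the coordinates \eqref{eq:rotate} at $\hat x=(\bU^t,\hat\bV^t)$, the dither is the displacement $\bX$ obtained by applying $\arctan$ to the singular values of each $\epsilon_t\bG_j^t$. Hence
\begin{equation}\label{eq:atan}
\|\bX\|\le\epsilon_t\|\bG^t\|,\qquad \bX=\epsilon_t\bG^t+O(\epsilon_t^3\|\bG^t\|^3).
\end{equation}

\emph{Step 1: the leakage converges to a stationary value.} At $(\bU^t,\bV^t)$ the gradient has no receive part. Comparing the transmitters' minimization with a gradient step, we get
\[
f(\hat x)\le f_t-\|\nabla f(\bU^t,\bV^t)\|^2/(4b).
\]
At $\hat x$ the gradient has no transmit part, so the dither raises $f$ by at most $b\epsilon_t^2\gamma_t$. The next update of the receivers does not raise $f$. By \eqref{eq:PL}, there is a constant $c\in(0,1)$ with
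\begin{equation}\label{eq:rec}
f_{t+1}\le f_t-c\,\dist(f_t,\cV)+b\,\epsilon_t^2\gamma_t .
\end{equation}
Almost surely $\sum_t\epsilon_t^2\gamma_t<\infty$. Since $f_t\ge0$, it follows that $f_t$ converges and that $\sum_t\dist(f_t,\cV)<\infty$. So the limit lies in $\cV$. Fix a positive $v\in\cV$. We will show that the limit equals $v$ with probability zero.

\emph{Step 2: a drop of order $\epsilon_t^2$ always has positive probability.} We claim that for every $A>0$ there is a $p>0$ such that, for all sufficiently large $t$,
\begin{equation}\label{eq:drop}
\Pr\nolimits_t\{f_{t+1}\le f_t-A\epsilon_t^2\}\ge p\qquad\mbox{whenever } f_t\ge 3v/4 .
\end{equation}
By Theorem~\ref{thm:landscape}(a) and compactness, there is a $\kappa>0$ such that every $\hat x\in\cX$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $f(\hat x)\le v/2$;
\item[(ii)] $\|\nabla f(\hat x)\|\ge\kappa$;
\item[(iii)] $q_{\hat x}(\zeta)\le-\kappa$ for some unit vector $\zeta\in\Xi$.
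\end{enumerate}
Apply this to $\hat x=(\bU^t,\hat\bV^t)$. Recall that $f(\hat x)\le f_t$ and that $\nabla f(\hat x)$ has only a receive part. If $\|\bG^t\|\le1$, then case (i) gives $f_{t+1}\le f_t-v/4+O(\epsilon_t)$. In case (ii), a gradient step of the receivers similarly gives $f_{t+1}\le f_t-\kappa^2/(4b)+O(\epsilon_t)$. So \eqref{eq:drop} holds in these two cases.

In case (iii), let $\zeta_V$ and $\zeta_U$ be the transmit and receive parts of $\zeta$. Choose the sign of $\zeta$ so that $\langle\nabla f(\hat x),\zeta\rangle\le0$. Let $r\ge1$ and suppose that $\|\bG^t-r\zeta_V\|\le1$. The receivers do at least as well as they would by moving by $\epsilon_tr\zeta_U$. Therefore, by \eqref{eq:taylor} and \eqref{eq:atan},
\[
f_{t+1}\le f(\hat x)+\epsilon_t^2\big(-\kappa r^2+O(r)\big)+O(\epsilon_t^3r^3).
\]
For a large fixed $r$ and all large $t$, this is at most $f_t-A\epsilon_t^2$. The event $\|\bG^t-r\zeta_V\|\le1$ has probability bounded below uniformly over $\|\zeta_V\|\le1$. This proves \eqref{eq:drop}.

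\emph{Step 3: the leakage does not stay near $v$.} Choose $\delta\in(0,v/4)$ smaller than half the distance between any two elements of $\cV$. Fix $t_0$, and let $\Omega$ be the event that $|f_t-v|<\delta$ for all $t\ge t_0$. It suffices to show that $\Pr(\Omega)=0$. On $\Omega$ we have $\dist(f_t,\cV)=|f_t-v|$ for $t\ge t_0$. Put $\Delta_t=(f_t-v)/\epsilon_t^2$. If $t$ is large and $\Delta_t\ge0$, then \eqref{eq:rec} and $\epsilon_{t+1}/\epsilon_t\to1$ give
\begin{equation}\label{eq:Delta}
\Delta_{t+1}\le(1-c/2)\Delta_t+2b\gamma_t .
\end{equation}
Fix $A_0>4b\,\mathbb{E}[\gamma_0]/c$. If $\Delta_t$ exceeded $A_0$ for all large $t$, then \eqref{eq:Delta} and the strong law of large numbers would force $\Delta_t\to-\infty$, which is absurd. Hence, almost surely on $\Omega$, we have $\Delta_t\le A_0$ infinitely often.

By Markov's inequality and a union bound, there is an $A_1>0$ such that the event
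\begin{equation}\label{eq:quiet}
b\,\gamma_{t+1+i}\le(c/2)\,A_1(1+c/2)^i,\quad\forall\,i\ge0,
\end{equation}
has probability at least $1/2$. This event is independent of the history up to and including $\bG^t$. Consider a large $t\ge t_0$ with $|f_t-v|<\delta$ and $\Delta_t\le A_0$. By \eqref{eq:drop} with $A=A_0+A_1$, the inequality $v-f_{t+1}\ge A_1\epsilon_t^2$ and the event \eqref{eq:quiet} hold together with conditional probability at least $p/2$. If both hold and $\Omega$ occurs, then \eqref{eq:rec} and induction on $i$ give
\[
v-f_{t+1+i}\ge A_1(1+c/2)^i\epsilon_t^2,\quad\forall\,i\ge0 ,
\]
which is impossible. Thus $\Pr_t(\Omega)\le1-p/2$ for infinitely many $t$, almost surely on $\Omega$. But L\'evy's zero-one law says that $\Pr_t(\Omega)\to1$ almost surely on $\Omega$. So $\Pr(\Omega)=0$.

Since $\cV$ is finite, $f_t\to0$ almost surely. Then \eqref{eq:Delta} holds with $v=0$ for all large $t$. As $\gamma_t=O(\log t)$ almost surely, we obtain $f_t=O(\epsilon_t^2\log t)$.
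\end{IEEEproof}

We close this section with some remarks.
\begin{enumerate}
\item Suppose each stream has power $P$. The rate of user $k$ is at least
\[
\log\det\Big(\bI+\frac{P}{1+Pf(x)}\,\mathbf{S}_k\mathbf{S}_k^H\Big),\qquad \mathbf{S}_k=\bU_k^H\bH_{kk}\bV_k .
\]
In Theorem~\ref{thm:inverse}, $\mathbf{S}_k$ converges to an invertible matrix for generic $\bH_{kk}$, and $f(x_t)\le1/P$ after $O(\log P)$ rounds. Every user then has rate $d_k\log P-O(1)$. A sum-rate algorithm that never decreases its objective, such as WMMSE \cite{WMMSE}, retains this total DoF if it is started from these beamformers.

\item The proofs never pair transmitter $k$ with receiver $k$. They apply to any bipartite set of generic interfering links, with a separate subspace dimension at every node. This includes the inter-cell zero-forcing conditions of a cellular uplink or downlink. Positive weights in \eqref{eq:leak}, such as unequal transmit powers, can be absorbed into the channels.

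\item For an infeasible tuple, the proof of Theorem~\ref{thm:landscape} shows where interference can remain. Call a link $(k,j)$ \emph{overloaded} if, for a nonempty open set of pairs $(\bB,\bC)$, some $\bZ\in\ker J^*_{\bB,\bC}$ has $\bZ_{kj}\ne\bzero$. Steps 1 and 2 do not use feasibility, and the projection in Step 3 can be restricted to the open part of $\cC$ where $\bZ_{kj}\ne\bzero$. Hence, for generic channels, every local minimizer cancels the interference exactly on all links that are not overloaded.

\item Our results are consistent with the NP-hardness theorem of \cite{RSL}, which concerns worst-case channels. Our constants depend on the channel, and we do not claim that the number of rounds is polynomial in the size of the network. We also leave open the variant with exact eigenvectors, a random start and no dither, which is covered by neither Theorem~\ref{thm:inverse} nor Theorem~\ref{thm:exact}.
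\end{enumerate}

\section{Worked Examples}
\label{sec:examples}

In this section, we test the hypotheses of the theorems on two networks that can be analyzed by hand.

The first network has $K=3$, $d_k=1$ and $\cJ=\{(2,1),(3,1)\}$. We take $M_1=N_3=2$, and all other nodes have one antenna. The only design variables are the unit vectors $\mathbf{v}=\bV_1$ and $\mathbf{u}=\bU_3$. The tuple is feasible, since one can choose $\mathbf{v}$ in the kernel of $\bH_{21}$ and then $\mathbf{u}$ orthogonal to $\bH_{31}\mathbf{v}$. Let
\[
\bH_{21}=\begin{bmatrix}1&0\end{bmatrix},\qquad \bH_{31}=\begin{bmatrix}0&2\\ \eta&0\end{bmatrix},\qquad\mbox{so that}\qquad f=|v_1|^2+|2\bar u_1v_2+\eta\,\bar u_2v_1|^2 .
\]
The point $\mathbf{u}=\mathbf{v}=(1,0)^T$ is stationary with $f=1$. At this point $J\xi=(0,\ 2\bX+\eta\bY)$ and $R(\xi)=|\bX|^2$.

If $\eta=0$, then $f=1+(4|u_1|^2-1)|v_2|^2$, and the point is a spurious local minimum. So Theorem~\ref{thm:landscape} can fail on a set of channels of measure zero.

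If $\eta\ne0$, then $(\bX,\bY)=(\eta,-2)$ lies in $\ker J$ and has $R>0$, so the point is a saddle. It is nevertheless a fixed point of the exact algorithm, because $\bQ_3={\rm diag}(0,|\eta|^2)$ and $\bar\bQ_1={\rm diag}(1,4)$. Such a fixed point exists for all nearby channels: take $\mathbf{v}$ parallel to $\bH_{21}^H$ and $\mathbf{u}$ orthogonal to $\bH_{31}\mathbf{v}$. Thus the randomness in Theorems~\ref{thm:inverse} and~\ref{thm:exact} cannot simply be dropped.

The second network is fully connected, with $K=3$, $M_k=N_k=2$ and $d_k=1$. For invertible channel matrices, \eqref{IA1} can be solved with a given $\bV_1$ exactly when $\bV_1$ is an eigenvector of
\[
\bH_{31}^{-1}\bH_{32}\bH_{12}^{-1}\bH_{13}\bH_{23}^{-1}\bH_{21}.
\]
Suppose now that the channels and the beamformers are required to be real. This matrix has real eigenvectors on one open set of channels and has none on another. So real alignment is possible with positive probability, yet the minimum real leakage is positive with positive probability. The real analogue of Theorem~\ref{thm:landscape} is therefore false. The step that has no real counterpart is the averaging identity \eqref{eq:average}.

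\end{document}
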